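\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace,enumitem}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dcov}{d_\mathrm{cov}}
\newcommand{\dsum}{d_\mathrm{sum}}
\newcommand{\dabs}{d_\mathrm{abs}}
\newcommand{\Prob}{\textsc{Prob}\xspace}
\newcommand{\SumD}{\textsc{Sum-$k$-Diverse}\xspace}
\newcommand{\CovD}{\textsc{Cov-$k$-Diverse}\xspace}
\newcommand{\Mincut}{\textsc{Minimum $s$-$t$ Cut}\xspace}
\newcommand{\Stable}{\textsc{Stable Matching}\xspace}

\title{Finding diverse solutions in almost-linear time\\ via network flow}
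\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding $k$ solutions of a combinatorial problem that maximize the sum of their pairwise Hamming distances or the size of their union.
Iwamasa, Matsuda, Morihira, and Sumita reduced it to minimum cost flow when the solutions have equal size and are represented by the ideals of a poset.
For the sum of distances, their algorithm takes $(km)^{1+o(1)}$ time on a representation of size $m$.
We give a deterministic algorithm whose running time is $m^{1+o(1)}$ plus the size of the output, for every $k$.
It does not need the solutions to have equal size, and it handles weights and all measures that are sums of concave functions of the multiplicities, with polynomially bounded values.
For the two standard measures, a compact description of the $k$ solutions can be found in $m^{1+o(1)}\log k$ time, which is again almost linear in its worst-case length.
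As applications, we obtain almost-linear time algorithms for diverse stable matchings and diverse minimum $s$-$t$ cuts in capacitated digraphs.
We also show that the remaining overhead is that of network flow: the case $k=3$ is as hard as bipartite matching, and the weighted compact problem is equivalent to minimum cost flow up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

An optimization model rarely records everything its user cares about.
It is therefore useful to offer several solutions that differ from one another as much as possible.
The complexity of doing so has been studied for many combinatorial problems; see the survey~\cite{EB26}.

Let \Prob be a combinatorial problem in which the solutions of an instance $\bI$ form a family $\cS(\bI)$ of subsets of a finite ground set $E$.
The \emph{$k$-diverse problem} asks for a tuple $\bS=(S_1,\dots,S_k)\in\cS(\bI)^k$, with repetitions allowed, of maximum diversity.
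For weights $w\colon E\to\Z_+$, the two standard measures of diversity are
\[
 \dsum(\bS)\coloneqq\sum_{1\le i<j\le k}w(S_i\triangle S_j),\qquad
 \dcov(\bS)\coloneqq w(S_1\cup\dots\cup S_k).
\]
The corresponding problems are called \SumD and \CovD.
Let $\mu_e(\bS)$ be the number of indices $i$ with $e\in S_i$.
By a \emph{concave measure} we mean a function
\[
 d_\varphi(\bS)\coloneqq-\sum_{e\in E}\varphi_e(\mu_e(\bS)),
\]
where each $\varphi_e\colon\{0,\dots,k\}\to\Z$ is discrete convex.
The choices $\varphi_e(x)=w(e)x(x-k)$ and $\varphi_e(x)=-w(e)\min\{1,x\}$ give $\dsum$ and $\dcov$, respectively.

Iwamasa, Matsuda, Morihira, and Sumita~\cite{IMMS25} introduced a framework that rests on two properties.
For a poset $(P,\preceq)$ with minimum $\bot$ and maximum $\top\ne\bot$, write $P^*\coloneqq P\setminus\{\bot,\top\}$, and let $\cI(P^*)$ be the family of ideals of $P^*$.
\begin{enumerate}
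\item[(S)] In each instance, all solutions have the same size $q$.
\item[(R)] Each instance $\bI$ has such a poset $P$ and a \emph{reduction map} $r\colon E\to P^2$, $e\mapsto(e^+,e^-)$, such that $e^+\preceq e^-$ for all $e\in E$ and the solutions of $\bI$ are exactly the sets
\[
 {\sup}_r(I)\coloneqq\{e\in E\mid e^+\in I\cup\{\bot\},\ e^-\notin I\cup\{\bot\}\}\qquad(I\in\cI(P^*)).
\]
\end{enumerate}
The poset is given by a directed acyclic graph (DAG) $(P,A_P)$ in which $\top$ is a source, $\bot$ is a sink, and $u\in P^*$ reaches $v\in P^*$ exactly when $u\succeq v$.
Let $T_P(\bI)$ and $T_r(\bI)$ be the times needed to build this DAG and $r$, and put $m\coloneqq|A_P|+|E|$.
Under (S) and (R) and for unit weights, the main theorem of~\cite{IMMS25} solves \SumD and \CovD in
\[
 O\bigl(T_P(\bI)+T_r(\bI)+(|A_P|+k|E|)^{1+o(1)}\bigr)
 \quad\text{and}\quad
 O\bigl(T_P(\bI)+T_r(\bI)+m^{1+o(1)}\log^2k+kq\bigr)
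\]
time, respectively.

We remove both the product $k|E|$ and the property (S).
Since $k$ may be much larger than $m$, we consider a second output format as well.
A tuple is given in \emph{compact form} by a map $p\colon P\to\{0,\dots,k\}$ such that, for each $i$, the set $I_i=\{v\in P^*\mid p(v)\ge i\}$ is an ideal and $S_i=\sup_r(I_i)$.
All our algorithms are deterministic, and every $o(1)$ term tends to zero as $m\to\infty$, uniformly in $k$.

\begin{theorem}\label{thm:main}
Suppose that \Prob has the property \textup{(R)}.
Let $\bI$ be an instance whose solutions have size at most $q\ge1$, and let the weights be at most $m^{O(1)}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $k$, \SumD and \CovD can be solved in
\[
 O\bigl(T_P(\bI)+T_r(\bI)+m^{1+o(1)}+kq\bigr)
\]
time.
The same holds for every concave measure with $|\varphi_e|\le(km)^{O(1)}$.
The term $kq$ can be replaced by the size $k+\sum_i|S_i|$ of the output.
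\item For every $k$, \SumD and \CovD can be solved in compact form in
\[
 O\bigl(T_P(\bI)+T_r(\bI)+m^{1+o(1)}\log(2k)\bigr)
\]
time, even if $k$ does not fit in a machine word.
\end{enumerate}
\end{theorem}

A compact form can have $\Omega(m\log k)$ bits.
Thus, once the representation is built, both bounds are within a factor $m^{o(1)}$ of the worst-case cost of reading the input and writing the output.
For \CovD, the bound of~\cite{IMMS25} is already of the order stated in~(1), and the gain there is in generality.

As in~\cite{IMMS25}, we pass through the \emph{minimum $k$-potential problem}, a convex cost dual network flow problem in the sense of Ahuja, Hochbaum, and Orlin~\cite{AHO03}.
Removing (S) only takes the observation that its cost functions need not be monotone.
The obstacle to a faster algorithm is that each quadratic cost has about $k$ breakpoints, and each breakpoint becomes an arc of the flow network.
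We keep only the breakpoints whose distance from the current point is a power of two.
Solving the resulting linear problem halves the optimality gap and keeps the current point integral, so logarithmically many flow computations reach an exact optimum.
Geometrically spaced breakpoints were used in this manner by Chen, Peng, and Wang~\cite{CPW21} for a continuous problem, and we adapt their idea to integer potentials.
For~(2), we read the bits of $k$ one at a time and maintain a primal-dual pair, of which only $O(\log m)$ bits per arc need to be stored.

Theorem~\ref{thm:main} has the following consequences for the two problems treated in~\cite{IMMS25}.

\begin{theorem}\label{thm:app}
For polynomially bounded weights, \SumD and \CovD can be solved
\begin{enumerate}[label=\textup{(\arabic*)}]
\item in $O(n+m^{1+o(1)}+kq)$ time for \Mincut in a digraph with $n$ vertices, $m$ arcs, and polynomially bounded positive integer capacities, where $q\ge1$ bounds the number of arcs in a minimum cut;
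\item in $O(n^{2+o(1)}+kn)$ time for \Stable with $n$ agents on each side.
\end{enumerate}
\end{theorem}

The bounds of~\cite{IMMS25} for \SumD are $O(n+(km)^{1+o(1)})$, for unit capacities only, and $O((kn^2)^{1+o(1)})$.
With general capacities, minimum cuts may have different numbers of arcs, so (S) fails.
Dropping (S) also brings the absolute-difference measure $\dabs$ of De Berg, L\'opez Mart\'inez, and Spieksma~\cite{BLS25} into the framework, which answers the question at the end of~\cite{IMMS25}.

It remains to ask whether the factor $m^{o(1)}$ can be replaced by a polylogarithmic one.
We do not settle this, but we show that it is a question about network flow itself.
We write $\tilde O(m)$ for $m\log^{O(1)}m$.

\begin{theorem}\label{thm:lower}
The following hold already for \Mincut with unit capacities.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every fixed $k\ge3$, computing the size of a maximum bipartite matching reduces in linear time to each of \SumD and \CovD with unit weights.
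\item Let all numbers, including $k$, be polynomially bounded.
Then weighted \SumD in compact form and the minimum cost flow problem are equivalent: an instance of size $m$ of either can be solved using $\log^{O(1)}m$ instances of size $\tilde O(m)$ of the other and $\tilde O(m)$ further time.
\end{enumerate}
\end{theorem}

\paragraph{Related work.}
De Berg, L\'opez Mart\'inez, and Spieksma~\cite{BLS23,BLS25} first proved polynomial-time solvability for diverse minimum $s$-$t$ cuts and stable matchings, using submodular function minimization.
The survey~\cite{EB26} of December 2026 reports the bound of~\cite{IMMS25} for minimum $s$-$t$ cuts, and we know of no later improvement.
Weighted Hamming distances were studied by Hanaka et al.~\cite{HKKLO22}.
Maximizing the minimum pairwise distance of minimum $s$-$t$ cuts is NP-hard for $k=3$~\cite{BLS23} and is fixed-parameter tractable in $k$ and the distance, also with capacities~\cite{DDFGM26}.
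Flow algorithms for disjoint cuts and disjoint stable matchings appear in~\cite{Wag90,FFK24}.

For convex cost dual network flow with $n$ vertices, $m$ arcs, and range $k$, the algorithm of~\cite{AHO03} takes $O(nm\log(n^2/m)\log(nk))$ time, independently of the function values.
Kolmogorov and Shioura~\cite{KS09} give one that uses $O(k)$ maximum flows.
The scaling method of Hochbaum and Shanthikumar~\cite{HS90} solves logarithmically many linear programs, but with a number of pieces per variable that grows linearly with the dimension.
The almost-linear time algorithms for convex cost flows in~\cite{CKLPPS22,BCK23} compute fractional flows to high accuracy, whereas we need an exact integer optimum.

\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:red} gives the reduction to the minimum $k$-potential problem without (S).
Section~\ref{sec:solve} solves that problem and proves Theorem~\ref{thm:main}.
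Section~\ref{sec:app} contains the applications, and Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:pre}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[k]\coloneqq[1,k]$.
The indicator vector of a set $X$ is $\mathbf 1_X$.
Products and inequalities of vectors are taken entrywise.
An \emph{ideal} of a poset is a subset that contains every element below any of its members.

An integer-valued function $\varphi$ on a nonempty interval $J\subseteq\Z$ is \emph{discrete convex} if $\varphi(x+1)-\varphi(x)$ is non-decreasing in $x$.
We set $\varphi(x)=+\infty$ outside $J$.
Such functions are accessed by evaluation, which is assumed to take time polynomial in the bit length of the numbers involved.
We work on a word RAM whose word length is logarithmic in the size of the input and output.

Digraphs may have parallel arcs.
For a digraph $(V,A)$ and $X\subseteq V$, let $\Delta^+(X)$ and $\Delta^-(X)$ be the sets of arcs leaving and entering $X$.
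The \emph{tension} of $y\colon V\to\R$ on $a=(u,v)$ is $\nabla y(a)\coloneqq y(v)-y(u)$.
The \emph{boundary} of $f\colon A\to\R$ at $v$ is $\partial f(v)\coloneqq f(\Delta^+(v))-f(\Delta^-(v))$, and $f$ is a \emph{circulation} if $\partial f=0$.
We have
\begin{equation}\label{eq:parts}
 \sum_{a\in A}f(a)\nabla y(a)=-\sum_{v\in V}\partial f(v)\,y(v).
\end{equation}

The \emph{minimum cost flow problem} asks for an integral $f\ge0$ that respects given capacities, satisfies $\partial f=b$ for given demands $b$, and minimizes $\sum_a\gamma(a)f(a)$ for given costs $\gamma$.
Maximum flow and finding a circulation between given bounds are special cases.

\begin{theorem}[Van den Brand et al.~\cite{BCK23}]\label{thm:mcf}
On a digraph with $m$ arcs, with integral demands and capacities bounded by $U\ge2$ and integral costs bounded by $C\ge2$ in absolute value, a minimum cost flow can be computed deterministically in $m^{1+o(1)}\log U\log C$ time.
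\end{theorem}

The version without capacities is the \emph{transshipment problem}; the capacitated version reduces to it in linear time by the usual splitting of each arc.
Its dual is the \emph{linear tension problem}:
\[
 \text{minimize }\sum_{v\in V}b(v)y(v)\quad\text{subject to }\nabla y\le\gamma,\ y\in\R^V.
\]
We consider only instances that have an optimal solution.
For $\partial f=b$, equation~\eqref{eq:parts} gives
\begin{equation}\label{eq:gap}
 \sum_{v}b(v)y(v)+\sum_a\gamma(a)f(a)=\sum_af(a)\bigl(\gamma(a)-\nabla y(a)\bigr).
\end{equation}
By duality, feasible $f$ and $y$ are both optimal exactly when $f$ uses only \emph{tight} arcs, those with $\nabla y(a)=\gamma(a)$.
Removing cycles from an optimal flow shows that some integral optimal flow satisfies $f\le\|b\|_1$.
Hence Theorem~\ref{thm:mcf} applies to the transshipment problem.

\section{Reduction to the minimum \texorpdfstring{$k$}{k}-potential problem}\label{sec:red}

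In this section, we recall the reduction of~\cite{IMMS25} and check that it does not need (S).

Fix an instance $\bI$ with the property (R).
An element with $e^+=e^-$ lies in no solution, so we discard it, and we assume that $E$ remains nonempty.
We also delete each vertex of $P^*$ that meets no arc of $A_P$ and occurs in no $r(e)$.
This does not change the solutions and ensures $|P|=O(m)$.

Let $G_\bI=(P,A)$ consist of the arcs of $A_P$, the arcs $(\top,v)$ and $(v,\bot)$ for $v\in P^*$, and a new arc $a_e=(e^-,e^+)$ for each $e\in E$.
Then $|A|=O(m)$, and $u\succ v$ for every arc $(u,v)$.
A \emph{$k$-potential} is a map $p\colon P\to\Z$ with $p(\top)=0$, $p(\bot)=k$, and $\nabla p\ge0$ on $A$.
The \emph{minimum $k$-potential problem} asks for a $k$-potential minimizing
\[
 H(p)\coloneqq\sum_{e\in E}\varphi_e(\nabla p(a_e)).
\]
Unlike in~\cite{IMMS25}, the functions $\varphi_e$ may differ from each other and need not be monotone.

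\begin{lemma}[{cf.~\cite[Lemma~3.1]{IMMS25}}]\label{lem:red}
For every $\bS\in\cS(\bI)^k$ there is a $k$-potential $p$ with $\nabla p(a_e)=\mu_e(\bS)$ for all $e\in E$.
Conversely, every $k$-potential $p$ is the compact form of a tuple $\bS\in\cS(\bI)^k$ with these multiplicities, and $\bS$ can be listed in $O(|E|+k+\sum_i|S_i|)$ time.
\end{lemma}
\begin{proof}
Write $S_i=\sup_r(I_i)$, and let $p_i$ be the indicator vector of $I_i\cup\{\bot\}$.
This is a $1$-potential.
Since $e^+\preceq e^-$, the number $p_i(e^+)-p_i(e^-)$ is $1$ if $e\in S_i$ and $0$ otherwise.
So $p=\sum_ip_i$ is as required.

Conversely, a $k$-potential $p$ satisfies $0\le p(u)\le p(v)\le k$ whenever $u\succeq v$.
Hence $I_i=\{v\in P^*\mid p(v)\ge i\}$ is an ideal for $i\in[k]$, and $\sup_r(I_i)=\{e\mid p(e^-)<i\le p(e^+)\}$.
Each $e$ lies in exactly $\nabla p(a_e)$ of these sets, and we list them by inserting each $e$ into its range of indices.
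\end{proof}

Consequently, a minimum $k$-potential is the compact form of a tuple maximizing $d_\varphi$.

\section{Solving the minimum \texorpdfstring{$k$}{k}-potential problem via network flow}\label{sec:solve}

In this section, we work with the more general \emph{convex tension problem}.
Its input is a digraph $(V,A)$ without isolated vertices and a discrete convex function $\varphi_a$ on an interval $J_a$ for each arc $a$.
The task is to minimize $H(p)\coloneqq\sum_a\varphi_a(\nabla p(a))$ over $p\in\Z^V$.
Adding a constant to $p$ does not change $H(p)$.
Section~\ref{subsec:tools} collects standard facts.
Sections~\ref{subsec:geo} and~\ref{subsec:double} prove the two parts of Theorem~\ref{thm:main}.

\subsection{Basic facts on tension problems}\label{subsec:tools}

\begin{lemma}\label{lem:linear}
The linear tension problem has an integral optimal solution with $\|y\|_\infty\le|V|\,\|\gamma\|_\infty$.
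One can be found by solving two transshipment problems of linear size.
\end{lemma}
\begin{proof}
Compute an optimal transshipment $f$.
Form the digraph that has every arc $a$ with length $\gamma(a)$, the reverse of $a$ with length $-\gamma(a)$ whenever $f(a)>0$, and an arc of length $0$ from a new root to every vertex.
It has no negative cycle, because $f$ is optimal.
The distances $y$ from the root satisfy the stated bound and $\nabla y\le\gamma$, with equality where $f>0$.
So $y$ is optimal.

To compute $y$, solve the transshipment problem that sends one unit from the root to every vertex of this digraph.
A shortest path tree carries such a flow on arcs that are tight for $y$.
By~\eqref{eq:gap}, every optimal flow therefore uses only tight arcs.
Every vertex is reachable from the root in the support of this flow, so a graph search determines $y$.
\end{proof}

\begin{lemma}\label{lem:convex}
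Suppose that a convex tension problem has a minimizer of finite value.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\Delta\ge0$ be an integer.
Suppose that every $\varphi_a$ satisfies $\varphi_a(z-1)\le\varphi_a(z)$ for $z>\Delta$ and $\varphi_a(z+1)\le\varphi_a(z)$ for $z<-\Delta$.
Then some minimizer $p$ has $\max p-\min p\le|V|\Delta$.
\item Let $p$ be a minimizer and $z=\nabla p$, and put
\[
 s^-(a)\coloneqq\varphi_a(z(a))-\varphi_a(z(a)-1),\qquad s^+(a)\coloneqq\varphi_a(z(a)+1)-\varphi_a(z(a)).
\]
There is an integral circulation $f$ with $s^-\le f\le s^+$.
If $s^-\le C$ and $s^+\ge-C$ for an integer $C\ge0$, then $f$ can be chosen with $|f|\le|A|C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a minimizer with $\max p-\min p$ smallest.
Suppose that two consecutive values $\alpha<\beta$ of $p$ differ by more than $\Delta$, and subtract $1$ from all values that are at least $\beta$.
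Only tensions of absolute value greater than $\Delta$ change, and they move toward zero.
We obtain a minimizer with a smaller range, a contradiction.

(2) Convexity gives $s^-\le s^+$, and for every $X\subseteq V$,
\[
 s^+(\Delta^+(X))-s^-(\Delta^-(X))=H(p-\mathbf 1_X)-H(p)\ge0.
\]
By Hoffman's circulation theorem~\cite[Chapter~11]{Sch03}, these two conditions imply that $f$ exists.
For the last claim, replace $s^+$ by $\min\{s^+,|A|C\}$ and $s^-$ by $\max\{s^-,-|A|C\}$.
Still $s^-\le s^+$.
Each arc contributes at least $-C$ to the left-hand side above, and an arc whose contribution has changed contributes $|A|C$.
So the left-hand side remains nonnegative.
\end{proof}

\subsection{Via geometrically spaced breakpoints}\label{subsec:geo}

This subsection reduces the convex tension problem to a few linear tension problems of nearly the same size.

\begin{theorem}\label{thm:convex}
Consider a convex tension problem with $M$ arcs.
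Suppose that every $J_a$ has length at most $K\ge2$, that $|\varphi_a|\le F$ on $J_a$ with $F\ge2$, and that a point $p\in\Z^V$ with $H(p)<\infty$ is given.
Then a minimizer can be found by solving $O(\log(MF))$ linear tension problems.
Each is built from $O(M\log K)$ function values, has $O(M\log K)$ arcs, and has numbers bounded by $(MKF)^{O(1)}$.
The total time is $M^{1+o(1)}\log^{O(1)}(KF)$.
\end{theorem}

Let $p$ be the current point.
For an arc $a$ with $t=\nabla p(a)$, define
\[
 h_a(z)\coloneqq\varphi_a(t+z)-\varphi_a(t),\qquad
 \Sigma_a\coloneqq\{z\in\{0,\pm1,\pm2,\pm4,\pm8,\dots\}\mid t+z\in J_a\}.
\]
Let $\psi_a\colon\R\to\R\cup\{+\infty\}$ be the piecewise linear interpolation of $h_a$ at the points of $\Sigma_a$, with value $+\infty$ outside their convex hull.
It is convex, and $\psi_a(0)=0$.
The next lemma is an integer analogue of the approximation used in~\cite{CPW21}, where it serves the iterative refinement method of~\cite{AKPS19}.

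\begin{lemma}\label{lem:half}
For every integer $z$, we have $2\psi_a(z/2)\le h_a(z)\le\psi_a(z)$.
\end{lemma}
\begin{proof}
The second inequality holds because a discrete convex function lies below its chords.
For the first, we may assume that $z\ne0$ and $t+z\in J_a$.
Let $s$ have the sign of $z$, with $|s|$ the largest power of two not exceeding $|z|$.
Then $s\in\Sigma_a$, and both $z/(2s)$ and $s/z$ lie between $0$ and $1$.
The convexity of $\psi_a$ and then of $h_a$ gives
\[
 \psi_a(z/2)\le\frac{z}{2s}\,\psi_a(s)=\frac{z}{2s}\,h_a(s)\le\frac{z}{2s}\cdot\frac sz\,h_a(z)=\frac12h_a(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
The function $\Psi(y)\coloneqq\sum_a\psi_a(\nabla y(a))$ attains its minimum over $\R^V$ at an integer point.
Such a point can be found by solving one linear tension problem of the size stated in Theorem~\ref{thm:convex}.
\end{lemma}
\begin{proof}
Let $L$ be the largest power of two not exceeding $K$.
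The distance between consecutive points of $\Sigma_a$ divides $L$.
Hence the slopes of $L\psi_a$ are integers, of absolute value at most $2FL$.
On the convex hull of $\Sigma_a$ we can therefore write
\[
 L\psi_a(z)=\mathrm{const}+\sigma_az+\sum_{s\in\Sigma_a}\kappa_{a,s}\max\{0,z-s\}
\]
with integers $|\sigma_a|\le2FL$ and $0\le\kappa_{a,s}\le4FL$.

For $a=(u,v)$, impose $\min\Sigma_a\le y(v)-y(u)\le\max\Sigma_a$.
For each $s\in\Sigma_a$, introduce a new vertex $x$ with the constraints $y(u)-y(x)\le0$ and $y(v)-y(x)\le s$, and replace $\max\{0,\nabla y(a)-s\}$ by $y(x)-y(u)$.
The least feasible value of $y(x)-y(u)$ is exactly the replaced term.
The result is a feasible and bounded linear tension problem equivalent to minimizing $\Psi$.
It has $O(M\log K)$ arcs because $|\Sigma_a|=O(\log K)$, and it has an integral optimum by Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
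Let $p^*$ be a minimizer of $H$, and let $y$ be the point given by Lemma~\ref{lem:step}.
Since $y$ is integral and minimizes $\Psi$ over all real vectors, Lemma~\ref{lem:half} yields
\[
 H(p+y)-H(p)\le\Psi(y)\le\Psi\Bigl(\frac{p^*-p}{2}\Bigr)\le\frac{H(p^*)-H(p)}{2}.
\]
Thus replacing $p$ by $p+y$ at least halves $H(p)-H(p^*)$.
This gap is a nonnegative integer and is initially at most $2MF$.
It is therefore zero after $\lfloor\log_2(2MF)\rfloor+1$ steps.
The time bound follows from Lemma~\ref{lem:linear} and Theorem~\ref{thm:mcf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(1)}]
In $G_\bI$, give every arc the interval $[0,k]$.
Give $a_e$ the cost $\varphi_e$, and give the other arcs cost zero.
Add an arc $a_0=(\top,\bot)$ with interval $\{k\}$ and cost zero.
The points of finite cost with $p(\top)=0$ are exactly the $k$-potentials, and $k\mathbf 1_{\{\bot\}}$ is one of them.
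Theorem~\ref{thm:convex} finds a minimum $k$-potential in $m^{1+o(1)}\log^{O(1)}(2k)$ time.
If $k\le m^3$, this is $m^{1+o(1)}$.
Otherwise it is $O(k^{2/3}\log^{O(1)}k)=O(k)$.
Finally, we list the solutions by Lemma~\ref{lem:red}.
\end{proof}

\subsection{Via doubling of \texorpdfstring{$k$}{k}}\label{subsec:double}

For the compact form of \SumD, the previous subsection spends a power of $\log k$ per arc.
Here we reduce this to a single factor $\log k$ by using the homogeneity of the objective.
We use the familiar principle of flow scaling that a variable which has become large stays large (see, e.g.,~\cite{Orl93}).

Set $w(a_e)\coloneqq w(e)$, and $w(a)\coloneqq0$ for the other arcs of $G_\bI$.
The objective is
\[
 H_k(p)\coloneqq\sum_{a\in A}w(a)\,\nabla p(a)\,(\nabla p(a)-k).
\]
Put $n\coloneqq|P|$, $W\coloneqq\max\{1,w(A)\}$, $C\coloneqq(2n+4)W$, and $B\coloneqq(|A|+2)C$.
These numbers are $m^{O(1)}$ and do not depend on $k$.

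A \emph{state} is a triple $(\tau,\lambda,\rho)$ of vectors in $\Z^A$ with $\tau\ge0$, $\lambda\ge0$, and $\tau\lambda=0$.
It is a \emph{$c$-state} if $|\rho|\le cw$.
It \emph{certifies} a $k$-potential $p$ if $\tau=\nabla p$ and the vector $w(2\tau-k)-\lambda-\rho$ has zero boundary at every vertex of $P^*$.

\begin{lemma}\label{lem:cert}
A $k$-potential certified by a $1$-state minimizes $H_k$.
\end{lemma}
\begin{proof}
Let $p$ be certified, let $p+y$ be any $k$-potential, and put $z=\nabla y$.
Since $y$ vanishes at $\bot$ and $\top$, equation~\eqref{eq:parts} gives
\[
 H_k(p+y)-H_k(p)=\sum_a\bigl(wz^2+w(2\tau-k)z\bigr)(a)=\sum_a\bigl(wz^2+\rho z+\lambda z\bigr)(a).
\]
We have $wz^2+\rho z\ge0$, because $z$ is integral and $|\rho|\le w$.
If $\lambda(a)>0$, then $\tau(a)=0$ and so $z(a)\ge0$.
Hence the sum is nonnegative.
\end{proof}

The next lemma turns a $3$-state into a $1$-state by a bounded change.
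It does not assume that $\tau$ is a tension, which will allow us to truncate $\tau$.

\begin{lemma}\label{lem:correct}
For every $3$-state $(\tau,\lambda,\rho)$ there are $y\in\Z^P$ with $y(\bot)=y(\top)=0$ and $g,\rho'\in\Z^A$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\tau+\nabla y,\lambda+g,\rho')$ is a $1$-state;
\item $2w\nabla y-g-\rho'+\rho$ has zero boundary at every vertex of $P^*$;
\item $|y|\le n$, $|\nabla y|\le n$, and $|g|\le B$.
\end{enumerate}
If the entries of $\tau$ and $\lambda$ are at most $m^{O(1)}$, they can be found in $m^{1+o(1)}$ time.
\end{lemma}
\begin{proof}
Consider the convex tension problem on $G_\bI$ with the costs
\[
 h_a(x)\coloneqq w(a)x^2+(\lambda(a)+\rho(a))x\qquad(x\in\Z,\ x\ge-\tau(a)),
\]
and with an extra arc $a_0=(\top,\bot)$ of interval $\{0\}$ and cost zero.
On the domain of $h_a$ we have $\lambda(a)x\ge0$.
Also $x^2-3|x|\ge-2$ for integers $x$, so
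\begin{equation}\label{eq:lowerh}
 h_a(x)\ge\lambda(a)x-2w(a)\ge-2w(a).
\end{equation}
Hence a minimizer exists, and its value is at most the value $0$ of the zero vector.

For $x\ge2$ we have $h_a(x)-h_a(x-1)\ge3w(a)+\rho(a)\ge0$.
If $x\le-2$ is in the domain, then $\lambda(a)=0$, and $h_a(x)-h_a(x+1)\ge3w(a)-\rho(a)\ge0$.
By Lemma~\ref{lem:convex}\,(1) with $\Delta=1$, some minimizer has all tensions in $[-n,n]$.
We intersect the domains with $[-n,n]$ and apply Theorem~\ref{thm:convex}, starting from zero.
The result $y$ is a minimizer of the unrestricted problem too.
Normalize it so that $y(\top)=0$.
Then $y(\bot)=0$, and the arcs $(\top,v)$ give $|y|\le n$.
Put $z=\nabla y$.
Summing~\eqref{eq:lowerh} shows that $\lambda(a)z(a)\le2W$ for every $a\in A$.

We apply Lemma~\ref{lem:convex}\,(2) to the unrestricted problem.
On $a_0$ the bounds $s^\pm$ are infinite.
On $A$ we have
\[
 s^+=w(2z+1)+\lambda+\rho\ge-C.
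\]
If $\tau(a)+z(a)=0$, then $s^-(a)=-\infty$.
Otherwise $s^-(a)=(w(2z-1)+\lambda+\rho)(a)$.
In this case $\lambda(a)>0$ would force $z(a)\ge1$, so $\lambda(a)\le2W$ and $s^-(a)\le C$.
Thus there is an integral circulation $f$ with $s^-\le f\le s^+$ and $|f|\le(|A|+1)C$, and one flow computation finds it.

On $A$, define
\[
 \sigma\coloneqq2wz+\lambda+\rho-f,\qquad\rho'\coloneqq\min\{\sigma,w\},\qquad g\coloneqq\sigma-\rho'-\lambda.
\]
The bounds on $f$ say that $\sigma\ge-w$ everywhere and that $\sigma\le w$ wherever $\tau+z>0$.
Hence $|\rho'|\le w$, and $\lambda+g=\max\{\sigma-w,0\}$ vanishes wherever $\tau+z>0$.
This proves~(a).
The vector in~(b) equals $f$ on $A$, and $a_0$ does not meet $P^*$, which proves~(b).
Finally, $|g|=|2wz+\rho-\rho'-f|\le(2n+4)W+(|A|+1)C=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(2)}]
Consider \CovD first.
If $k\le|E|$, we use Section~\ref{subsec:geo}.
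Otherwise we find an optimal $|E|$-potential, which already covers every element of positive weight that lies in some solution.
Raising its value at $\bot$ to $k$ decreases no multiplicity, and so gives an optimal $k$-potential.

For \SumD, let $k_0=1$ and $k_j=2k_{j-1}+\beta_j$ for $j\in[\ell]$, where $\beta_j\in\{0,1\}$ and $k_\ell=k$.
We define $k_j$-potentials $p_j$, each certified by a $1$-state.
The $1$-potential $p_0=\mathbf 1_{\{\bot\}}$ is certified by $(\nabla p_0,\,0,\,w(2\nabla p_0-1))$.

Suppose that the $1$-state $(\tau,\lambda,\rho)$ certifies $p_{j-1}$.
Let $\chi_j$ be the indicator vector of $\{v\mid p_{j-1}(v)\ge1\}$.
It is a $1$-potential, and $\nabla\chi_j=0$ wherever $\tau=0$.
Hence
\begin{equation}\label{eq:double}
 (\tau^\circ,\lambda^\circ,\rho^\circ)\coloneqq\bigl(2\tau+\beta_j\nabla\chi_j,\ 2\lambda,\ 2\rho+\beta_jw(2\nabla\chi_j-1)\bigr)
\end{equation}
is a $3$-state.
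It certifies the $k_j$-potential $2p_{j-1}+\beta_j\chi_j$, because
\[
 w(2\tau^\circ-k_j)-\lambda^\circ-\rho^\circ=2\bigl(w(2\tau-k_{j-1})-\lambda-\rho\bigr).
\]
Take $y_j,g,\rho'$ satisfying Lemma~\ref{lem:correct} for this $3$-state.
By (a) and (b), the $1$-state $(\tau^\circ+\nabla y_j,\lambda^\circ+g,\rho')$ certifies the $k_j$-potential
\[
 p_j\coloneqq2p_{j-1}+\beta_j\chi_j+y_j.
\]
By Lemma~\ref{lem:cert}, $p_\ell$ is optimal.

We now implement each phase with small numbers.
We store only $\rho$ and the truncations $\min\{\tau,B+1\}$ and $\min\{\lambda,B+1\}$.
They determine $\chi_j$, since $p_{j-1}(v)=\tau(\top,v)$ for $v\in P^*$.
Applying~\eqref{eq:double} to the stored vectors gives a $3$-state $(\hat\tau,\hat\lambda,\rho^\circ)$ with entries at most $m^{O(1)}$.
We compute $y_j,g,\rho'$ for this state in $m^{1+o(1)}$ time.

Each entry of $(\hat\tau,\hat\lambda)$ and the corresponding entry of $(\tau^\circ,\lambda^\circ)$ are either equal or both at least $2B+2$.
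By~(c), after adding $(\nabla y_j,g)$ they are either equal or both at least $B+2$.
So~(a) holds for the untruncated state as well, and we obtain its correct truncation for the next phase.
Conditions (b) and (c) do not involve $\tau^\circ$ or $\lambda^\circ$.

It remains to output $p_\ell=\sum_{j=0}^\ell2^{\ell-j}\delta_j$, where $\delta_0=p_0$ and $\delta_j=\beta_j\chi_j+y_j$.
Since $|\delta_j|\le n+1$, the binary expansion of each $p_\ell(v)$ is obtained in one pass from $j=\ell$ down to $0$, with a carry of absolute value $O(n)$.
The total time is $m^{1+o(1)}(\ell+1)$.
\end{proof}

The factor $\log k$ is unavoidable in this format.
Let $P$ be a chain with one element of $E$ for each consecutive pair, and let the weights be $1$.
An optimal potential then has increments $\lfloor k/|E|\rfloor$ or $\lceil k/|E|\rceil$, so it has $\Omega(m\log k)$ bits when $k\ge m^2$.

\section{Applications}\label{sec:app}

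In this section, we prove Theorem~\ref{thm:app} and treat the measure $\dabs$.
The posets are those of~\cite{IMMS25}.

\subsection{The \texorpdfstring{$k$}{k}-diverse minimum \texorpdfstring{$s$-$t$}{s-t} cut problem}\label{subsec:cut}

An instance of \Mincut is a digraph $G=(V,E)$ with positive integer capacities and distinct vertices $s,t$.
Its solutions are the sets $\Delta^+(X)$ of minimum capacity among those with $s\in X$ and $t\notin X$.
Let $f$ be a maximum flow and $G_f$ its residual graph.
Picard and Queyranne~\cite{PQ80} showed that such a set $X$ defines a minimum cut if and only if no arc of $G_f$ leaves $X$.

\begin{proof}[Proof of Theorem~\ref{thm:app}\,\textup{(1)}]
Compute $f$ by Theorem~\ref{thm:mcf}.
In $G_f$, contract the vertices reachable from $s$ to $\bot$, the vertices that reach $t$ to $\top$, and each remaining strongly connected component to one vertex.
Let $\Pi(v)$ be the image of $v$.
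The resulting DAG has $O(m)$ arcs and represents a poset $P$.
By the characterization above, the sets $X$ defining minimum cuts are the preimages of $I\cup\{\bot\}$ for $I\in\cI(P^*)$.

Let $e=(u,v)\in E$.
If $f(e)>0$, then $(v,u)$ is a residual arc, so $\Pi(u)\preceq\Pi(v)$; we set $r(e)\coloneqq(\Pi(u),\Pi(v))$.
If $f(e)=0$, then $e$ itself is a residual arc, since its capacity is positive.
It lies in no minimum cut, and we set $r(e)\coloneqq(\top,\top)$.
Now $\sup_r(I)=\Delta^+(X)$ for corresponding $I$ and $X$.
Thus (R) holds with $T_P+T_r=O(n+m^{1+o(1)})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The \texorpdfstring{$k$}{k}-diverse stable matching problem}

An instance of \Stable has two sets of $n$ agents, each agent having a strict ranking of the other set.
Its solutions are the perfect matchings in which no two agents prefer each other to their partners.

\begin{proof}[Proof of Theorem~\ref{thm:app}\,\textup{(2)}]
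Using the rotation poset of Gusfield and Irving~\cite{GI89}, it is shown in~\cite[Section~5.3]{IMMS25} that (R) holds with $|E|=n^2$, $|A_P|=O(n^2)$, and $T_P+T_r=O(n^2)$.
Apply Theorem~\ref{thm:main} with $q=n$.
\end{proof}

\subsection{The \texorpdfstring{$k$}{k}-diverse problem on the product of total orders}

In the framework of~\cite{BLS25}, the ground set $E$ is a disjoint union of chains $E_1,\dots,E_q$.
The solutions form a subset of $E_1\times\dots\times E_q$ that is closed under componentwise minimum and maximum.
The distance between two solutions is the sum, over the chains, of the difference between the positions of their components.
The measure $\dabs$ is the sum of these distances over all pairs in the tuple.

Let $P^*$ be the poset of join-irreducible solutions, excluding the least solution.
Let $T_{\mathrm{ir}}(\bI)$ be the time needed to build a DAG $(P,A_P)$ representing it.

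\begin{theorem}\label{thm:abs}
In this setting, let $\alpha,\beta,\gamma$ be polynomially bounded nonnegative integers.
The $k$-diverse problem for $\alpha\dsum+\beta\dcov+\gamma\dabs$ can be solved in $O(T_{\mathrm{ir}}(\bI)+|E|q+m^{1+o(1)}+kq)$ time.
For \Stable, it can be solved in $O(n^{2+o(1)}+kn)$ time.
\end{theorem}
\begin{proof}
By Birkhoff's theorem, $X\mapsto I_X\coloneqq\{Y\in P^*\mid Y\le X\}$ is a bijection from the solutions to $\cI(P^*)$.
For $e\in E_i$, consider the solutions whose $i$-th component is at least $e$.
If there are none, put $e^+=\top$.
Otherwise they have a least member.
This member is the least solution, in which case we put $e^+=\bot$, or it is join-irreducible, in which case we call it $e^+$.
Then $e^+\in I_X\cup\{\bot\}$ exactly when the $i$-th component of $X$ is at least $e$.

Let $e^-\coloneqq(e')^+$ if $e$ has a successor $e'$ in $E_i$, and $e^-\coloneqq\top$ otherwise.
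This is the reduction map of~\cite[Sections~5.3 and~5.4]{IMMS25}.
It is built there in $O(T_{\mathrm{ir}}(\bI)+|E|q)$ time in general, and in $O(n^2)$ time for \Stable.

Add a copy $\hat e$ of each $e$, with $r(\hat e)\coloneqq(e^+,\top)$.
The enlarged solution for $X$ contains $\hat e$ exactly when the component of $X$ in the chain of $e$ is at least $e$.
So the distance between two solutions is the number of copies on which they differ, and $\dabs=\sum_e\mu_{\hat e}(k-\mu_{\hat e})$.
The enlarged problem satisfies (R), though in general not (S), and the combined measure is concave.
We compute a minimum $k$-potential as in Section~\ref{subsec:geo} and list only the original elements.
\end{proof}

The interest of Theorem~\ref{thm:abs} lies in the combinations.
The formula in the proof shows that $\dabs$ alone is maximized by $\lfloor k/2\rfloor$ copies of the least solution and $\lceil k/2\rceil$ copies of the greatest.

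\section{Lower bounds}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}.
We then show that the order condition in (R) cannot be dropped.

\subsection{Reduction from bipartite matching}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\textup{(1)}]
Take a bipartite graph with sides $U$ and $V$, with $n\ge1$ vertices, and with maximum matching size $\nu$.
For each vertex $x$, create a path $s=x_0,x_1,\dots,x_k=t$ with new inner vertices.
For each edge $uv$ with $u\in U$ and $v\in V$, add the arc $(u_1,v_2)$.
The minimum cuts have size $n$.
They consist of one arc from each path, and their source side contains $v_2$ whenever it contains $u_1$ and $uv$ is an edge.
For a $k$-tuple of minimum cuts, let $p(z)$ be the number of source sides containing $z$.
Then $p$ is non-increasing from $k$ to $0$ along each path, and $p(u_1)\le p(v_2)$ for each edge $uv$.
Conversely, the level sets of any such integer map $p$ give a $k$-tuple of minimum cuts.

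The multiplicities on each path sum to $k$.
Call $x$ \emph{even} if they all equal $1$, that is, if $p(x_i)=k-i$ for all $i$.
The path of an even vertex contributes $k$ to $\dcov$ and $k(k-1)$ to $\dsum$.
Any other path contributes at most $k-1$ and $k(k-1)-2$.
The ends of an edge $uv$ cannot both be even, because $p(u_1)\le p(v_2)$.
So the vertices that are not even form a vertex cover.

Conversely, let $Z$ be a vertex cover.
Set $p(x_i)=k-i$, except that $p(u_1)=k-2$ for $u\in Z\cap U$ and $p(v_2)=k-1$ for $v\in Z\cap V$.
All constraints hold, and each path of $Z$ contributes exactly $k-1$ and $k(k-1)-2$.
By K\H{o}nig's theorem, the optimal values are $kn-\nu$ and $k(k-1)n-2\nu$.
\end{proof}

\subsection{Equivalence with minimum cost flow}

Throughout this subsection, all input numbers are polynomially bounded.
We first encode a linear tension problem as a diverse problem, and then recover optimal flows from optimal potentials.

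\begin{lemma}\label{lem:encode}
The linear tension problem reduces in linear time to computing the multiplicities of an optimal tuple for weighted \SumD of \Mincut with unit capacities.
The weights and $k$ are polynomially bounded.
\end{lemma}
\begin{proof}
Let $((V,A),b,\gamma)$ be the instance, with optimal value $\mathrm{OPT}$, and put $\Lambda\coloneqq\|b\|_1+1$.

\emph{Step 1: a quadratic penalty.}
Extend $V$ to a set $V'$ by adding two vertices $a',a''$ for each arc $a=(u,v)$.
For $y\in\Z^{V'}$ with $y(a'')\le y(a')$ for all $a$, define
\[
 \pi_a(y)\coloneqq\bigl(y(a')-y(u)-\gamma(a)\bigr)^2+\bigl(y(a'')-y(v)\bigr)^2,\qquad
 \Phi(y)\coloneqq\sum_{v\in V}b(v)y(v)+\Lambda\sum_{a\in A}\pi_a(y).
\]
Since $|x|\le x^2$ for integers, $\nabla y(a)-\gamma(a)\le\pi_a(y)$.
Applying~\eqref{eq:gap} to an optimal flow $f\le\|b\|_1$ gives $\Phi(y)\ge\mathrm{OPT}+\sum_a\pi_a(y)$.
On the other hand, the optimum in Lemma~\ref{lem:linear} extends to a point $y^*$ with all $\pi_a(y^*)=0$ and with $\|y^*\|_\infty\le Y\coloneqq(|V|+1)\|\gamma\|_\infty+1$.
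So $y^*$ minimizes $\Phi$, and every minimizer of $\Phi$ restricts to an optimal solution of the linear tension problem.
Expanding the squares, we obtain integers $\theta(x)$ with
\[
 \Phi(y)=\mathrm{const}+\sum_{x\in V'}\theta(x)y(x)+\Lambda\sum_{a=(u,v)\in A}\Bigl(\bigl(y(a')-y(u)\bigr)^2+\bigl(y(a'')-y(v)\bigr)^2\Bigr).
\]

\emph{Step 2: a poset.}
Let $K\coloneqq\|\theta\|_1Y^2+Y$ and $k\coloneqq4K$.
Let $P\coloneqq V'\cup\{\bot,o,\top\}$ be ordered by the relations $\bot\prec a'\prec a''\prec o$ for $a\in A$ and $o\prec v\prec\top$ for $v\in V$.
Write $p(v)=K+y(v)$ for $v\in V$, and $p(x)=3K+y(x)$ for $x\in V'\setminus V$.
The $k$-potentials with $p(o)=2K$ correspond exactly to the integer vectors $y$ with $\|y\|_\infty\le K$ and $y(a'')\le y(a')$ for all $a$.

Let $\langle x,z\rangle$ denote a new element $e$ with $r(e)=(x,z)$, so that its multiplicity is $\mu=p(x)-p(z)$.
Up to an additive constant, its cost $w(e)\mu(\mu-k)$ equals $w(e)\xi^2$ if $\mu=2K+\xi$, and $w(e)(\xi^2-2K\xi)$ if $\mu=K+\xi$.
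We create the following elements.
\begin{itemize}
\item For $a=(u,v)\in A$, the elements $\langle a',u\rangle$ and $\langle a'',v\rangle$, of weight $2K\Lambda$.
\item For $x\in V'$ with $\theta(x)\le0$, the element $\langle x,\top\rangle$ if $x\in V$ and $\langle x,o\rangle$ otherwise, of weight $|\theta(x)|$.
\item For $x\in V'$ with $\theta(x)>0$, the element $\langle o,x\rangle$ if $x\in V$ and $\langle\bot,x\rangle$ otherwise, of weight $\theta(x)$.
\item The element $\langle o,\top\rangle$, of weight one more than $4K^2$ times the total weight of the others.
\end{itemize}
The cost of each element $e$ lies between $-4K^2w(e)$ and $0$.
So the last element forces $p(o)=2K$ in every minimum $k$-potential.
The elements of the second and third kinds then have multiplicities $K+y(x)$ and $K-y(x)$, respectively, from which $y$ can be read.
The total cost is
\[
 \mathrm{const}+2K\Phi(y)+\sum_{x\in V'}|\theta(x)|\,y(x)^2.
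\]
Comparing an optimal $y$ with $y^*$ gives $2K\Phi(y)\le2K\Phi(y^*)+\|\theta\|_1Y^2<2K(\Phi(y^*)+1)$.
Since $\Phi$ is integer-valued, $y$ minimizes $\Phi$.

\emph{Step 3: a digraph.}
Take the vertex set $P$, with $s=\bot$ and $t=\top$.
For each element $e$, create a path $\bot,e^+,e^-,\top$ of new arcs, omitting the first arc if $e^+=\bot$ and the last if $e^-=\top$.
The arc $(e^+,e^-)$ has weight $w(e)$, and the others have weight zero.
Add the arcs of $A_P$ with weight zero.
There are $|E|$ arc-disjoint $s$-$t$ paths, and exactly $|E|$ arcs leave $\{\bot\}$.
So no arc of $A_P$ leaves the source side of a minimum cut, and this side has the form $I\cup\{\bot\}$ for an ideal $I$.
Conversely, each path leaves such a set exactly once, so it defines a minimum cut.
This cut contains the arc $(e^+,e^-)$ of $e$ exactly when $e\in\sup_r(I)$.
Hence the two diverse problems have the same optimal multiplicities on $E$.
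\end{proof}

\begin{lemma}\label{lem:primal}
A transshipment problem of size $m$ can be solved using $O(\log m)$ linear tension problems of size $O(m\log m)$ and $\tilde O(m)$ further time.
\end{lemma}
\begin{proof}
Solve the dual problem and delete the arcs that are not tight.
It now suffices to find any integral $f\ge0$ with $\partial f=b$ on the remaining arc set $A$.
Some such flow $f^*$ satisfies $f^*\le U\coloneqq\|b\|_1$.
Let $N$ be the least power of two exceeding $2|A|$.
Put $\eta(z)\coloneqq z(z+1)/2$ for $z\ge0$, and $\eta(z)\coloneqq0$ for $z<0$.
By~\eqref{eq:parts},
\[
 \sum_{a}\eta(\nabla y(a))+N\sum_vb(v)y(v)=\sum_a\Bigl(\eta(\nabla y(a))-Nf^*(a)\nabla y(a)\Bigr).
\]
The right-hand side is bounded below, and it satisfies the hypothesis of Lemma~\ref{lem:convex}\,(1) with $\Delta=NU$.
So there is an integer minimizer of polynomially bounded range.
The left-hand side does not involve $f^*$, and its linear term can be placed on arcs from a new root to the vertices.
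Thus Theorem~\ref{thm:convex}, started from zero, finds an integer minimizer $y$.

Apply Lemma~\ref{lem:convex}\,(2) to the right-hand side, and add $Nf^*$ to the resulting circulation.
This gives a vector with boundary $Nb$ that lies between $\max\{\nabla y,0\}$ and $\max\{\nabla y+1,0\}$.
Hence $h\coloneqq\max\{\nabla y,0\}$ satisfies $\|\partial h-Nb\|_1\le2|A|<N$.
Add a new vertex with arcs to and from all vertices, and route this discrepancy on the new arcs.
Now $h\ge0$ is integral, $\partial h=Nb$, and the new arcs carry less than $N$ in total.

We round $h$ bit by bit, as in Cohen~\cite{Coh95}.
While $N>1$, the arcs with odd $h$ form an undirected graph in which all degrees are even.
Decompose it into cycles.
Push one unit around each cycle, in a direction that does not increase the total on the new arcs.
All entries of $h$ are now even and nonnegative, and we divide $h$ and $N$ by two.
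When $N=1$, the new arcs carry nothing, and $h$ is the required flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\textup{(2)}]
Section~\ref{subsec:cut}, Theorem~\ref{thm:convex}, and Lemma~\ref{lem:linear} reduce \SumD to minimum cost flow.
Lemmas~\ref{lem:primal} and~\ref{lem:encode} give the converse, since the multiplicities can be read from a compact form by Lemma~\ref{lem:red}.
\end{proof}

This equivalence uses weights.
For unit weights, our results place \SumD between bipartite matching and minimum cost flow, and we do not know whether it is equivalent to either.

\subsection{The order condition}

Theorem~\ref{thm:main} keeps only the property (R).
Its condition $e^+\preceq e^-$ is essential.

\begin{proposition}
If $r\colon E\to P^2$ may be an arbitrary map, then \SumD and \CovD for the family $\{\sup_r(I)\mid I\in\cI(P^*)\}$ are NP-hard, even for $k=2$ and unit weights.
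\end{proposition}
\begin{proof}
Given a graph, let $P^*$ be its vertex set, with no two vertices comparable.
For each edge $uv$, create two elements, mapped to $(u,v)$ and $(v,u)$.
Then $|\sup_r(I)|$ is the size of the cut defined by $I$.
Both measures are at most $|S_1|+|S_2|$, and hence at most twice the size of a maximum cut.
The two sides of a maximum cut give disjoint solutions that attain this bound.
So either problem computes the size of a maximum cut, which is NP-hard.
\end{proof}

\end{document}
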